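\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hK}{\widehat K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Regularization Can Replace the Bandwidth:\\
Minimax Optimal Two-Sample Testing with a Fixed Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
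\maketitle

\begin{abstract}
Kernel two-sample tests can be made minimax optimal over Sobolev balls by
shrinking the bandwidth. \citet{HS} showed that spectral regularization of a
fixed kernel achieves the same when the spectral density decays polynomially,
and asked whether a shrinking bandwidth is unavoidable for the Gaussian
kernel. We show that it is not. On a bounded domain, every fixed kernel
satisfying one tail condition attains the minimax rate $N^{-4s/(4s+d)}$ by
regularization alone. The condition holds for the Gaussian, inverse
multiquadric, Mat\'ern, Wendland and sinc kernels. The test needs a single
change: observations of high leverage are trimmed. With a known reference
measure, it is optimal for every smoothness $s>0$ and uses polynomially many
covariance samples. With the covariance operator estimated from the data, it is
optimal for $s\ge d$, and for $s>d/4$ if the pooled density is bounded below
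near the set where the two densities differ. The change cannot be omitted: we
prove that the untrimmed test with a fixed Gaussian kernel and estimated
covariance has worst-case separation rate exactly $(\log N)^{-2s}$, which
settles a second question of the same authors. Finally, with a known reference
measure and aggregation over the regularization parameter, one fixed kernel
detects each individual alternative at which an MMD statistic of any bandwidth
has signal-to-noise ratio at least a multiple of $\log\log N$. The proofs rest
on a power criterion valid for all values of the regularization parameter, and
on an envelope of the spectral density that governs both approximation and
effective dimension.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$ be independent
observations, let $N=n+m$, and consider testing $H_0:P=Q$. On $\R^d$, the
standard benchmark for a nonparametric test is the class $\cF_{s,\Delta}$ of
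pairs $(P,Q)$ whose densities $p,q$ are bounded by $M$ and whose difference
$\psi=p-q$ satisfies
\[
 \frac1{(2\pi)^d}\int\|\omega\|_2^{2s}|\widehat\psi(\omega)|^2\,d\omega\le L^2,
 \qquad \|\psi\|_2^2\ge\Delta .
\]
The smallest $\Delta$ at which a level-$\alpha$ test can have high power
uniformly over this class is of order $N^{-4s/(4s+d)}$
\citep{Ingster,LY19,Schrab}. The maximum mean discrepancy (MMD) test
\citep{Gretton} with a fixed kernel $k(x,y)=K(x-y)$ falls short of this rate,
and two remedies are known.

\paragraph{Convolution and regularization.}
The first remedy lets the bandwidth of the kernel shrink with $N$
\citep{LY19,Schrab}. The second keeps the kernel and whitens the mean
embeddings by a regularized inverse of the covariance operator $\Sigma_R$ of a
reference measure $R$, with a regularization parameter $\lambda\to0$
\citep{Harchaoui,BLY,HSL}. \citet{HS} compared the two. They showed that
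regularization captures the frequencies of $\psi$ up to $\nu$ once $\lambda$ is
below the spectral density $\hK$ on that band. They deduced that a fixed kernel
with $\hK(\omega)\asymp(1+\|\omega\|_2^2)^{-\tau}$ is minimax optimal on bounded
domains, for all $s$ if $R$ is known and for $s>\tau-d/4$ if $\Sigma_R$ is
estimated from the data.

\paragraph{The Gaussian kernel.}
For the most widely used kernel, their analysis meets two obstacles. The
required $\lambda$ is smaller than any power of $N$, whereas $\hat\Sigma_R$ is
shown to approximate $\Sigma_R$ only for $\lambda\gtrsim l^{-1}\log l$, where
$l$ is the number of covariance samples. Even when $\Sigma_R$ is known, the
effective dimension at that $\lambda$ is too large, and the rate obtained is
$N^{-2s/(2s+d)}$. Their Section~7 asks three questions about fixed kernels:
\begin{enumerate}[label=(Q\arabic*),nosep]
\item With unlimited covariance samples, can a fixed Gaussian kernel improve on
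$N^{-2s/(2s+d)}$?
\item With estimated covariance, can one prove that its rate is not polynomial?
\item Can a fixed kernel be optimal over $\cF_{s,\Delta}$ without a restriction
on the support?
\end{enumerate}
We answer all three. The answer to (Q2) is yes, but the cause is not the
bandwidth. The test is defeated by a few observations of very high leverage,
and it recovers once they are trimmed.

\medskip\noindent\textbf{Contributions.}
\begin{enumerate}[label=(\roman*)]
\item \emph{A power criterion for every $\lambda>0$.} Theorem~\ref{thm:power}
gives a condition for the trimmed test to have high power, on any measurable
space. It requires no relation between $\lambda$ and $l$, and no closeness of
$\hat\Sigma_R$ to $\Sigma_R$.

\item \emph{The spectral condition on a bounded domain.} The relevant quantity
is an envelope $\Lambda_K$ of $\hK$, which can be much larger than $\hK$. At
$\lambda=\Lambda_K(\nu)$, all frequencies up to order $\nu$ are captured and
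the effective dimension is $O(\nu^d)$ (Theorem~\ref{thm:envelope}). This is the
trade-off made by a bandwidth $1/\nu$, and it does not depend on how fast $\hK$
decays.

\item \emph{Minimax optimality of a fixed kernel.} Theorem~\ref{thm:rates}
gives the rate $N^{-4s/(4s+d)}$ for all kernels considered, with known or
estimated covariance; see Table~\ref{tab}. This answers (Q1).
Proposition~\ref{prop:whole} answers (Q3), with Lebesgue measure as the
reference.

\item \emph{The exact rate without trimming.} Theorem~\ref{thm:gauss} answers
(Q2): the rate is $(\log N)^{-2s}$. The lower bound holds for every $\lambda$
and every admissible regularizer.

\item \emph{Regularization matches every bandwidth.} Theorem~\ref{thm:adapt}
compares one aggregated fixed-kernel test with all convolution statistics,
alternative by alternative and without any smoothness assumption.
\end{enumerate}

\begin{table}[t]
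\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Covariance & Fixed kernel & \citet{HS} & This paper\\
\midrule
known $R$ & polynomial decay & optimal, all $s$ & optimal, all $s$\\
known $R$ & Gaussian & $N^{-2s/(2s+d)}$ & optimal, all $s$\\
estimated & polynomial decay & optimal, $s>\tau-d/4$ & optimal, $s\ge d$ (or $s>d/4$)$^*$\\
estimated & Gaussian, trimmed & -- & optimal, $s\ge d$ (or $s>d/4$)$^*$\\
estimated & Gaussian, untrimmed & logarithmic upper bound & exactly $(\log N)^{-2s}$\\
\bottomrule
\end{tabular}
\caption{Separation rates on a bounded domain. $^*$The range $s>d/4$ requires
the pooled density to be bounded below near the support of $p-q$.}
\label{tab}
\end{table}

\paragraph{Related work.}
\citet{LY26} analyze regularized tests with estimated covariance under
polynomial eigenvalue decay and a bound on the maximal leverage. In regression,
\citet{LR} obtain Sobolev rates for a fixed Gaussian kernel with exponentially
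small $\lambda$, under additional conditions on the eigenfunctions. We need
neither kind of condition. For specific decay classes, eigenvalue and
effective dimension bounds such as Theorem~\ref{thm:envelope}(ii) are known
\citep{Widom,Belkin,Janz}. What we need is a bound at the same $\lambda$ at
which approximation succeeds. The connection of smooth kernels with
polynomials is familiar from the flat limit \citep{Barthelme}, and that of
leverage with Christoffel functions from \citet{Pauwels}. Bounding leverage by
exchangeability, and discounting points of high leverage, are ideas from
regression and matrix sampling \citep{FW,Cohen,MR}. Our approximation is a form
of superoscillation \citep{Berry}, built from the change of variables of
\citet{KT}. All proofs are in the Appendix.

\section{Setup}

\subsection{Notation}

Let $\cH$ be a separable reproducing kernel Hilbert space with measurable
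kernel $k$, and put $k_x=k(\cdot,x)$ and $\kappa=\sup_xk(x,x)<\infty$.
Unlabelled norms and inner products are those of $\cH$. We assume
$2\le m\le n\le Dm$, $0<\alpha\le e^{-1}$ and $0<\delta<1$. The reference
measure $R$ is a probability measure with
\begin{equation}\label{eq:dom}
 P\le c_0R,\qquad Q\le c_0R .
\end{equation}
Its centered covariance operator is $\Sigma_R$, and its effective dimension is
$\cN_R(\lambda)=\tr\Sigma_R(\Sigma_R+\lambda I)^{-1}$. As in \citet{HS}, a
regularizer is a function $g_\lambda$ with
\begin{equation}\label{eq:reg}
 C_\ell^2\le g_\lambda(x)(x+\lambda)\le C_u^2,\qquad 0\le x\le2\kappa .
\end{equation}
The letters $C,c$ and the symbols $\lesssim,\asymp$ stand for positive
constants that depend on the fixed parameters of the statement. They never
depend on $N,l,\lambda,\nu$ or the pair $(P,Q)$.

\subsection{Test statistic}

Let $Z_1,\dots,Z_l\sim R$, $l\ge2$, be independent of the test observations.
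When $R=(P+Q)/2$, they are drawn by fair coin flips from held-out parts of the
two samples. Let $\hat\mu$ and $\hat\Sigma$ be the sample mean and the unbiased
sample covariance of $k_{Z_1},\dots,k_{Z_l}$, and let
$\hat\Sigma_\lambda=\hat\Sigma+\lambda I$. Define
\[
 G(x,y)=\frac1l+\frac1{l-1}\ip{k_x-\hat\mu}{\hat\Sigma_\lambda^{-1}(k_y-\hat\mu)},
 \qquad w(x)=\mathbf 1\{G(x,x)\le1\}.
\]
If $x$ is added to the covariance sample, its ridge leverage is
$G(x,x)/(1+G(x,x))$. Thus $w$ removes the points of leverage above $1/2$. The
trimmed features and the statistic are
\begin{gather}
 A(x)=w(x)\,g_\lambda^{1/2}(\hat\Sigma)(k_x-\hat\mu),\label{eq:A}\\
 \hat\eta=\frac{\sum_{i\ne j}\ip{A(X_i)}{A(X_j)}}{n(n-1)}
 +\frac{\sum_{i\ne j}\ip{A(Y_i)}{A(Y_j)}}{m(m-1)}
 -\frac{2\sum_{i,j}\ip{A(X_i)}{A(Y_j)}}{nm}.\label{eq:stat}
\end{gather}
The \emph{trimmed test} rejects when $\hat\eta$ exceeds the $(1-\alpha)$
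quantile $\hat q_{1-\alpha}$ of its permutation distribution. It has level
$\alpha$ by exchangeability.

Setting $w\equiv1$ gives the \emph{untrimmed test}, which is the test of
\citet{HSL} and \citet{HS}, because \eqref{eq:stat} does not change when a
constant is added to $A$. If $\lambda\ge8\kappa/(l-1)$, then $G(x,x)\le1$ for
all $x$. The two tests therefore coincide in the range of $\lambda$ analyzed in
those papers.

\section{Power analysis}

The results of this section reduce the power of the test to the choice of one
witness function. We begin with a standard bound for fixed features
\citep[cf.][]{KBW}.

\begin{lemma}[Fixed features]\label{lem:fixed}
Assume \eqref{eq:dom}, let $A$ be any bounded measurable map into $\cH$, and put
\[
 \zeta=\Big\|\int A\,d(P-Q)\Big\|^2,\qquad
 \sigma^2=\iint\ip{A(x)}{A(y)}^2\,dR(x)\,dR(y).
\]
There is $C=C(c_0,D,\delta)$ such that the permutation test based on
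\eqref{eq:stat} has power at least $1-\delta$ if $\zeta>0$ and
$\zeta\ge C\log(1/\alpha)\,\sigma/N$.
\end{lemma}

For the features \eqref{eq:A}, trimming keeps $\E\sigma^2$ of the order of the
effective dimension, however small $\lambda$ is. Its cost is the part of the
signal that is removed. This is measured by the \emph{trimming probability}
$t_\lambda(x)=\PP\{G(x,x)>1\}$.

\begin{theorem}[Power criterion]\label{thm:power}
Assume \eqref{eq:dom} and \eqref{eq:reg}. There is
$C=C(c_0,D,\delta,C_u/C_\ell)$ such that the following holds for all
$\lambda>0$ and $l\ge2$. Suppose that, for some $f\in\cH$, the number
$\theta_f=\int f\,d(P-Q)$ is positive and
\begin{align}
 \theta_f^2&\ge C\log(1/\alpha)\,\frac{\sqrt{1+\cN_R(\lambda)}}{N}\,
 \big(\|f\|_{L^2(R)}^2+\lambda\|f\|^2\big),\label{eq:c1}\\
 \theta_f&\ge C\int\big(|f|+\|f\|_{L^2(R)}\big)\,t_\lambda\,d|P-Q|.\label{eq:c2}
\end{align}
Then the trimmed test has power at least $1-\delta$.
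\end{theorem}

The trimming probability also depends on $\lambda$ only through an effective
dimension. Write $\Omega=[-1,1]^d$ and $\Omega_2=[-2,2]^d$. For a kernel on
$\R^d$, let $\bar\cN(\lambda)$ be the supremum of $\cN_{R'}(\lambda)$ over all
probability measures $R'$ on $\Omega_2$.

\begin{lemma}[Trimming probability]\label{lem:trim}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\int t_\lambda\,dR\le6(1+\cN_R(\lambda))/l$.
\item Suppose that $k$ is translation-invariant on $\R^d$ and that $R$ has a
density at least $\epsilon_0$ on $x+\epsilon_0\Omega$, where
$\epsilon_0\in(0,1]$. Then
$t_\lambda(x)\le3\exp\{-cl/(1+\bar\cN(\lambda))\}$, with $c=c(d,\epsilon_0)$.
\end{enumerate}
\end{lemma}

\section{Minimax optimality}

From now on $k(x,y)=K(x-y)$, where
$K(x)=(2\pi)^{-d}\int e^{i\omega\cdot x}\hK(\omega)\,d\omega$ for an even,
nonnegative and integrable function $\hK$. The kernel does not depend on $N$.
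Put $m_K(\rho)=\inf_{\|\omega\|_2\le\rho}\hK(\omega)$.

\begin{assumption}[Tail condition]\label{ass:K}
There are $\rho_0\in(0,1]$ and $B\ge1$ such that $m_K(\rho_0)>0$ and
\[
 \int_{\|\omega\|_2>B\rho}\hK(\omega)\,d\omega\le B\rho^d\,m_K(\rho)
 \qquad\text{for all }\rho\ge1 .
\]
\end{assumption}

The assumption holds whenever $\hK(\omega)\asymp\phi(\|\omega\|_2)$, where
$\phi$ is non-increasing and positive near zero, and $\rho^{\tau}\phi(\rho)$ is
eventually non-increasing for some $\tau>d$. This covers the Gaussian, inverse
multiquadric, Mat\'ern, Laplace and Wendland kernels at any bandwidth. It also
covers band-limited kernels such as the sinc kernel, whose spectral density
vanishes at the frequencies to be detected. The assumption is preserved under
rescaling, so there is no loss in taking a bounded domain to be $\Omega$.

\subsection{The spectral envelope}

Define the \emph{envelope} of the spectral density by
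\[
 \Lambda_K(\nu)=\sup_{\rho_0\le\rho\le\nu}\Big(\frac\rho\nu\Big)^{\nu}m_K(\rho),
 \qquad\nu\ge1 .
\]
It is positive and non-increasing, and $\Lambda_K\ge m_K$. The factor
$(\rho/\nu)^\nu$ is, up to constants in $\nu$, the price of imitating frequency
$\nu$ on a bounded set with frequencies at most $\rho$. For a Mat\'ern kernel,
$\Lambda_K\asymp m_K$. For the Gaussian kernel of bandwidth $h_0$,
\[
 \Lambda_K(\nu)\asymp(eh_0^2\nu)^{-\nu/2},\qquad\text{whereas}\qquad
 m_K(\nu)\asymp e^{-h_0^2\nu^2/2}.
\]
This gap accounts for the rate $N^{-2s/(2s+d)}$ in \citet{HS}.

\begin{theorem}[Approximation and effective dimension]\label{thm:envelope}
Let Assumption~\ref{ass:K} hold, and let $\nu\ge1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There is a power of two $b\ge1$, depending only on $d$, with the
following property. For every real $u\in L^2(\R^d)$ whose Fourier transform is
supported in $\{\|\omega\|_2\le\nu\}$, there is $f\in\cH$ with
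\[
 \sup_{\Omega_2}|f-u|\le e^{-\nu}\|u\|_2,\qquad
 \Lambda_K(b\nu)\,\|f\|^2\le2\|u\|_2^2 .
\]
\item $\bar\cN(\Lambda_K(\nu))\le C\nu^d$, where $C$ depends only on $K$ and $d$.
\end{enumerate}
\end{theorem}

\subsection{Separation rates}

\begin{assumption}[Bounded domain]\label{ass:S}
$P$ and $Q$ are supported in $\Omega$, and $R$ in $\Omega_2$. All three have
densities bounded by $M\ge1$, and \eqref{eq:dom} and \eqref{eq:reg} hold.
\end{assumption}

We say that the \emph{interior condition} holds if the density of $R$ is at
least $\epsilon_0$ on $x+\epsilon_0\Omega$ for every $x$ in the support of
$\psi$, with $\epsilon_0\in(0,1]$ fixed. The uniform measure on $\Omega_2$
satisfies it for all $(P,Q)$. Define
\[
 \cE(\nu)=\frac1{(2\pi)^d}\int_{\|\omega\|_2\le\nu}|\widehat\psi(\omega)|^2\,d\omega,
 \qquad \lambda_\nu=\Lambda_K(2b\nu).
\]

\begin{proposition}[Detection at frequency $\nu$]\label{prop:freq}
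Let Assumptions~\ref{ass:K} and~\ref{ass:S} hold, let $\nu\ge1$, and let
$\bar t$ be the supremum of $t_{\lambda_\nu}$ over the support of $\psi$. The
trimmed test with $\lambda=\lambda_\nu$ has power at least $1-\delta$ if
\[
 \cE(\nu)\ge C\Big[\log(1/\alpha)\frac{\nu^{d/2}}N+e^{-\nu}
 +\min\Big\{\frac{\nu^d}{l},\ \frac{\nu^{3d}}{l^2},\ \bar t^{\,2}\Big\}\Big],
\]
where $C$ does not depend on $\alpha$.
\end{proposition}

Let $\cF_{s,\Delta}(\Omega)$ consist of the pairs in $\cF_{s,\Delta}$ that are
supported in $\Omega$, with $M\ge1$.

\begin{theorem}[Separation rate with a fixed kernel]\label{thm:rates}
Let Assumption~\ref{ass:K} and \eqref{eq:reg} hold, and take
$\lambda=\lambda_\nu$ with $\nu=N^{2/(4s+d)}$. For large $N$ and
\[
 \Delta\ge C\,N^{-4s/(4s+d)},
\]
the trimmed test has power at least $1-\delta$ uniformly over
$\cF_{s,\Delta}(\Omega)$ in each of the following cases.
\begin{enumerate}[label=\textnormal{(\roman*)}]
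\item \textnormal{(Known reference.)} $R$ is uniform on $\Omega_2$,
$l\ge C\nu^d\log N$, and $s>0$ is arbitrary.
\item \textnormal{(Estimated covariance.)} $R=(P+Q)/2$, $l\asymp N$, and either
\textnormal{(a)} $s\ge d$, or \textnormal{(b)} $s>d/4$ and the class is
restricted to pairs satisfying the interior condition.
\end{enumerate}
If $R=(P+Q)/2$, $l\asymp N$ and $s<d$, then without the interior condition the
same conclusion holds at
$\Delta\ge C\min\{N^{-2s/(2s+d)},N^{-4s/(2s+3d)}\}$, for a suitable $\nu$.
\end{theorem}

The usual lower bound perturbs a fixed density by small bumps in the interior
of its support \citep{Ingster,LY19}. It applies to each of these classes, with
$\epsilon_0$ small in case~(ii)(b). The rates in (i) and (ii) are therefore
minimax optimal. The threshold $s>d/4$ is the one that \citet[Theorem~4.5]{HS}
obtain with estimated covariance and a shrinking bandwidth.

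\begin{remark}[The envelope condition is necessary]
Let $R$ be uniform on $\Omega_2$, and let
$\eta(\psi)=\|g_\lambda^{1/2}(\Sigma_R)\int k_x\psi(x)\,dx\|^2$ be the
population discrepancy. Take $J^d$ smooth, mean-zero bumps $\psi_i$ of width
$1/J$ in $\Omega$, with disjoint supports and unit $L^2$ norm. By Bessel's
inequality, $\sum_i\eta(\psi_i)\lesssim\cN_R(\lambda)$, which is $O(\nu^d)$ for
$\lambda\ge\Lambda_K(\nu)$. Averaging over signs gives an alternative
$\psi=cJ^{-s-d/2}\sum_i\pm\psi_i$ with $\Delta\asymp J^{-2s}$ and
$\eta(\psi)\lesssim(\nu/J)^d\|\psi\|_2^2$. Hence $\eta\gtrsim\|\psi\|_2^2$ can
hold throughout $\cF_{s,\Delta}(\Omega)$ only if
$\lambda\le\Lambda_K(c\Delta^{-1/(2s)})$. For polynomially decaying $\hK$, this
is Proposition~4.3 of \citet{HS}.
\end{remark}

\subsection{Unbounded supports}

Question (Q3) has a short answer if the reference measure may be infinite. Let
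$\hK$ be continuous, bounded and positive. For Lebesgue measure, the operator
$\Sigma=\int k_x\otimes k_x\,dx$ is the Fourier multiplier $\hK$. The Tikhonov
features $A(x)=(\Sigma+\lambda I)^{-1/2}k_x$ then give the MMD test with
spectral density $\hK/(\hK+\lambda)$.

\begin{proposition}[The whole class]\label{prop:whole}
Under Assumption~\ref{ass:K}, this test with $\lambda=m_K(N^{2/(4s+d)})$ has
power at least $1-\delta$ uniformly over $\cF_{s,\Delta}$ for
$\Delta\ge CN^{-4s/(4s+d)}$, for every $s>0$.
\end{proposition}

\subsection{The Gaussian kernel without trimming}

\begin{theorem}[Exact rate of the untrimmed test]\label{thm:gauss}
Let $K(x)=\exp\{-\|x\|_2^2/(2h_0^2)\}$, $n=m$, $R=(P+Q)/2$, $l\asymp N$ and
$s>0$, and let \eqref{eq:reg} hold. Write $\Pi_\lambda(P,Q)$ for the power of
the untrimmed test.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For large $N$ there is $\lambda$ such that $\Pi_\lambda\ge1-\delta$ on
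$\cF_{s,\Delta}(\Omega)$ for $\Delta\ge C(\log N)^{-2s}$.
\item For every $\xi>0$ there is $M_0$ such that, for $M\ge M_0$ and some $c>0$,
\[
 \limsup_{N\to\infty}\ \sup_{\lambda>0}\
 \inf_{(P,Q)\in\cF_{s,\Delta_N}(\Omega)}\Pi_\lambda(P,Q)\le\alpha+\xi,
 \qquad\Delta_N=c(\log N)^{-2s}.
\]
\end{enumerate}
\end{theorem}

The lower bound has two regimes. If $\log(1/\lambda)\le5\log N\log\log N$, the
test sees only moments of order $O(\log N)$. For smaller $\lambda$, the fitted
functions grow exponentially away from the bulk of the data. A bounded expected
number of outliers, distributed identically in the two samples, then decides
the test. In this regime the test fails even at a separation that does not tend
to zero.

\section{Adaptive test}

Let $\mathcal L=\{2^{-i}\Lambda_K(2^j):0\le i,j\le\log^2N\}$, with $i,j$
integers. The \emph{aggregated test} rejects if the trimmed test at level
$\alpha/|\mathcal L|$ rejects for some $\lambda\in\mathcal L$. It has level
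$\alpha$, uses one kernel, and involves no unknown constant.

\begin{theorem}[Adaptation to the frequency]\label{thm:adapt}
Let Assumptions~\ref{ass:K} and~\ref{ass:S} and the interior condition hold,
and let $l\gtrsim N$. For large $N$, the aggregated test has power at least
$1-\delta$ against every $(P,Q)$ such that
\begin{equation}\label{eq:oracle}
 \sup_{\nu\ge1:\ \nu^d\le cl/\log N}\ \frac{\cE(\nu)}{\nu^{d/2}}
 \ \ge\ C\,\frac{\log\log N}{N}.
\end{equation}
If $l\ge N^3$, the supremum may be taken over all $\nu\ge1$.
\end{theorem}

To compare this with convolution, let $\varphi$ be a kernel with
$0\le\widehat\varphi(\omega)\lesssim(1+\|\omega\|_2)^{-\tau}$ for some
$\tau>d/2$. The squared MMD for $h^{-d}\varphi(\cdot/h)$ is
$D_h^2=(2\pi)^{-d}\int\widehat\varphi(h\omega)|\widehat\psi(\omega)|^2d\omega$.
Its estimator fluctuates on the scale $h^{-d/2}/N$ under the null
\citep{LY19,Schrab}, so the signal-to-noise ratio is $Nh^{d/2}D_h^2$. For every
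$h\le1$, a dyadic decomposition gives
\[
 h^{d/2}D_h^2\lesssim h^{d/2}\sum_{j\ge0}2^{-j\tau}\cE(2^j/h)
 \lesssim\sup_{\nu\ge1}\nu^{-d/2}\cE(\nu).
\]
With the uniform reference and $l\ge N^3$, the aggregated test therefore
detects every alternative at which \emph{some} bandwidth $h\le1$ has
signal-to-noise ratio at least $C\log\log N$.

In particular, it attains $\Delta\asymp(\log\log N/N)^{4s/(4s+d)}$ for every
$s>0$ without knowledge of $s$. With $R=(P+Q)/2$ and $l\asymp N$, the same rate
holds for $s>d/4$ under the interior condition, by Theorem~\ref{thm:adapt}. It
holds for $s\ge d$ without that condition, by Proposition~\ref{prop:freq}. In
each case one takes $\nu$ to be a power of two of order
$(N/\log\log N)^{2/(4s+d)}$.

\section{Discussion}

The speed at which the spectral density decays does not decide whether the
bandwidth has to shrink. For every kernel satisfying Assumption~\ref{ass:K},
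the choice $\lambda=\Lambda_K(\nu)$ gives the resolution and the degrees of
freedom of a bandwidth of order $1/\nu$. Fast decay matters in a different way.
It forces $\lambda$ far below $1/l$, where a poorly sampled region can dominate
the statistic. Theorems~\ref{thm:rates} and~\ref{thm:gauss} show that, for the
Gaussian kernel, controlling leverage makes the difference between the minimax
rate and a logarithmic one.

Some limitations remain. With $R=(P+Q)/2$ we assume bounded supports, and we do
not know whether the thresholds $s\ge d$ and $s>d/4$ can be lowered. The lower
bound of Theorem~\ref{thm:gauss} concerns equal sample sizes, a non-random
$\lambda$ and a large enough $M$. Assumption~\ref{ass:K} excludes strongly
anisotropic kernels, such as the tensor-product Laplace kernel for $d\ge2$.
Finally, our results are statistical. For the Gaussian kernel,
$\log(1/\lambda_\nu)\asymp\nu\log\nu$, so an implementation needs extended
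precision or a stable basis for $\cH$.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:fixed}}

The operator $S=\int A\otimes A\,dR$ has Hilbert--Schmidt norm $\sigma$. By
\eqref{eq:dom}, if $U,U'$ are independent and each has law $P$ or $Q$, then
\[
 \E\ip{A(U)}{A(U')}^2\le c_0^2\sigma^2,\qquad
 \E\ip{A(U)}{v}^2\le c_0\sigma\|v\|^2\quad(v\in\cH).
\]
We have $\E\hat\eta=\zeta$. In the Hoeffding decomposition of $\hat\eta$, the
first bound controls the degenerate terms. The second, with
$v=\int A\,d(P-Q)$, controls the linear terms. Hence
$\mathrm{Var}(\hat\eta)\lesssim\sigma^2/N^2+\sigma\zeta/N$. For large $C$,
Chebyshev's inequality gives $\hat\eta\ge2\zeta/3$ with probability at least
$1-\delta/2$.

For the threshold we follow \citet{KBW}. Let $U_1,\dots,U_N$ be the pooled
sample, and let $V^2=\sum_{i\ne j}\ip{A(U_i)}{A(U_j)}^2$. The statistic
$\hat\eta$ is the average, over injections
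$\iota:\{1,\dots,m\}\to\{1,\dots,n\}$, of
\[
 \frac1{m(m-1)}\sum_{i\ne j}b_{ij},\qquad
 b_{ij}=\ip{A(X_{\iota(i)})-A(Y_i)}{A(X_{\iota(j)})-A(Y_j)},
\]
and $\sum_{i\ne j}b_{ij}^2\le4V^2$. A uniform permutation remains uniform when
each pair is swapped by an independent fair coin. The swaps turn the sum into
$\sum_{i\neq j}\varepsilon_i\varepsilon_jb_{ij}$ with Rademacher signs. By
Bonami's inequality, for $r\ge2$ the $L^r$ norm of this sum is at most
$(r-1)(2\sum b_{ij}^2)^{1/2}$. Jensen's inequality and Markov's inequality with
$r=2\log(1/\alpha)$ now give $\hat q_{1-\alpha}\lesssim\log(1/\alpha)V/N^2$.
Since $\E V^2\le c_0^2N^2\sigma^2$, we have $\hat q_{1-\alpha}\le\zeta/2$ with
probability at least $1-\delta/2$. \qed

\subsection{Leverage identities}

Fix $\gamma=(l-1)\lambda$. For a nonempty finite list of points $\mathcal Z$,
let $G_{\mathcal Z}$ be the reproducing kernel for the evaluations
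$(f,c)\mapsto f(x)+c$ on $\cH\times\R$, under the squared norm
$\sum_{z\in\mathcal Z}(f(z)+c)^2+\gamma\|f\|^2$. Thus
\begin{equation}\label{eq:var}
 G_{\mathcal Z}(x,x)=\sup\Big\{(f(x)+c)^2:
 \sum_{z\in\mathcal Z}(f(z)+c)^2+\gamma\|f\|^2\le1\Big\},
\end{equation}
and this decreases when points are added to $\mathcal Z$. For the covariance
sample, put $\bar f=\ip f{\hat\mu}$. The squared norm equals
$l(\bar f+c)^2+(l-1)\ip f{\hat\Sigma_\lambda f}$, so $G_{\mathcal Z}=G$.

For $\mathcal Z=(z_1,\dots,z_j)$, the matrix
$H=(G_{\mathcal Z}(z_i,z_{i'}))_{i,i'}$ is the hat matrix of ridge regression
with an intercept. It satisfies $0\preccurlyeq H\preccurlyeq I$ and
$\tr H=1+\tr S(S+\gamma I)^{-1}$, where $S$ is the centered scatter operator of
the $k_{z_i}$. Suppose that the points are independent with law $R'$, and that
$j\le l+2$. Then $\E S=(j-1)\Sigma_{R'}$ and $j-1\le3(l-1)$. Concavity of
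$S\mapsto\tr S(S+\gamma I)^{-1}$ gives
\begin{equation}\label{eq:trH}
 \E\tr H\le1+3\cN_{R'}(\lambda).
\end{equation}

Now add some points to $\mathcal Z$, and let $\mathsf G$ be the matrix of
$G_{\mathcal Z}$ on the added points. By the Woodbury identity, their block in
the enlarged hat matrix is $I-(I+\mathsf G)^{-1}$. For one added point $x$,
this shows that $G_{\mathcal Z}(x,x)>1$ if and only if $H_{xx}>1/2$. For two
added points $x,y$, it gives $H_{xy}=G_{\mathcal Z}(x,y)/\det(I+\mathsf G)$.
Therefore
\begin{equation}\label{eq:two}
 G_{\mathcal Z}(x,x)\le1\ \text{ and }\ G_{\mathcal Z}(y,y)\le1
 \quad\Longrightarrow\quad|G_{\mathcal Z}(x,y)|\le4|H_{xy}| .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:power}}

We apply Lemma~\ref{lem:fixed} conditionally on the covariance sample.

\emph{Noise.} Let $S=\int w(x)(k_x-\hat\mu)\otimes(k_x-\hat\mu)\,dR(x)$. Then
$\sigma$ is the Hilbert--Schmidt norm of $S^{1/2}g_\lambda(\hat\Sigma)S^{1/2}$.
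This norm is monotone on positive operators, so \eqref{eq:reg} gives
\[
 \sigma^2\le C_u^4(l-1)^2\iint w(x)w(y)\big(G(x,y)-1/l\big)^2dR(x)\,dR(y).
\]
Regard $x,y$ as two further draws from $R$, and let $H$ be the hat matrix of
all $l+2$ points. By exchangeability,
$\E H_{xy}^2\le\E\tr H^2/l^2\le\E\tr H/l^2$. With \eqref{eq:trH} and
\eqref{eq:two}, this yields
\[
 \E\sigma^2\le C_u^4\big(32(1+3\cN_R(\lambda))+2\big).
\]

\emph{Signal.} Let $v=\int w(x)(k_x-\hat\mu)\,d(P-Q)(x)$. By \eqref{eq:reg} and
the Cauchy--Schwarz inequality,
\[
 \zeta\ge C_\ell^2\,\frac{\ip fv^2}{\ip f{\hat\Sigma_\lambda f}},\qquad
 \ip fv\ge\theta_f-\int(1-w)(|f|+|\bar f|)\,d|P-Q| .
\]
We have $\E\ip f{\hat\Sigma_\lambda f}\le\|f\|_{L^2(R)}^2+\lambda\|f\|^2$,
$\E|\bar f|\le\|f\|_{L^2(R)}$ and $\E(1-w(x))=t_\lambda(x)$. Apply Markov's
inequality to $\sigma^2$, to $\ip f{\hat\Sigma_\lambda f}$, to $|\bar f|$ and to
$\int(1-w)(|f|+\|f\|_{L^2(R)})\,d|P-Q|$, each with failure probability
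$\delta/8$. On the resulting event, \eqref{eq:c2} gives $\ip fv\ge\theta_f/2$.
Condition \eqref{eq:c1} then gives the hypothesis of Lemma~\ref{lem:fixed},
with $\delta/2$ in place of $\delta$. \qed

\subsection{Proof of Lemma~\ref{lem:trim}}

Let $z_0,z_1,\dots,z_j$ be independent with law $R'$, where $1\le j\le l$, and
let $\mathcal Z=(z_1,\dots,z_j)$. By exchangeability and \eqref{eq:trH},
\begin{equation}\label{eq:loo}
 \PP\{G_{\mathcal Z}(z_0,z_0)>1\}\le\frac{2\,\E\tr H}{j+1}
 \le\frac{6(1+\cN_{R'}(\lambda))}{j+1}.
\end{equation}
Taking $j=l$ and $R'=R$ proves (i).

For (ii), let $j=\lceil12(1+\bar\cN(\lambda))\rceil$. If $j>l$, the claim is
trivial for $c\le1/13$. Otherwise let $R'$ be uniform on
$W=\frac{\epsilon_0}2\Omega$. The right side of \eqref{eq:loo} is at most
$1/2$. Hence some fixed $z_0\in W$ satisfies
$\PP\{G_{\mathcal Z}(z_0,z_0)>1\}\le1/2$. Formula \eqref{eq:var} is invariant
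under translation. So a list $\mathcal Z$ of $j$ uniform points in
$W'=x-z_0+W$ gives $G_{\mathcal Z}(x,x)\le1$ with probability at least $1/2$.

Since $W'\subset x+\epsilon_0\Omega$, the measure $R$ is a mixture in which the
uniform measure on $W'$ has weight $\epsilon_0^{d+1}$. With probability at
least $1-\exp(-\epsilon_0^{d+1}l/8)$, at least $\epsilon_0^{d+1}l/2$ covariance
samples come from this component. Divide them into independent lists of length
$j$. By monotonicity, $G(x,x)>1$ only if every list fails. Thus
\[
 t_\lambda(x)\le\exp(-\epsilon_0^{d+1}l/8)+2\cdot2^{-\epsilon_0^{d+1}l/(2j)},
\]
which proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:envelope}}

\emph{Part (i).} We use the following consequence of the Fourier description of
$\cH$ \citep[Chapter~10]{Wendland}. If a real $f\in L^2$ has spectrum in the
ball of radius $\rho$ and $m_K(\rho)>0$, then $f\in\cH$ and
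$\|f\|^2\le\|f\|_2^2/m_K(\rho)$.

Assume $\|u\|_2=1$. Choose $\rho\in[\rho_0,b\nu]$ with
$(\rho/b\nu)^{b\nu}m_K(\rho)\ge\Lambda_K(b\nu)/2$. It suffices to find an
approximant $f$ with spectrum in the ball of radius $\rho$ and
\begin{equation}\label{eq:goal}
 \|f\|_2^2\le(b\nu/\rho)^{b\nu}.
\end{equation}
If $\rho\ge\nu$, take $f=u$. Suppose that $\rho<\nu$. Let
$J=\lceil b_1\nu\rceil$ and $\sigma=\rho/(J+d)$, where $b_1\ge8$ is chosen
below. Then $\sigma\le1/8$.

The function $u$ is entire, with
$|u(z)|\le\nu^{d/2}e^{\nu\|\mathrm{Im}\,z\|_2}$. For $y\in\mathbb C^d$ with
$\|y\|_\infty\le4$, put $z_i(y)=\arcsin(\sigma y_i)/\sigma$. Then
$|z_i(y)/y_i|\le2$. The function
\[
 F(y)=u(z(y))\prod_{i=1}^d\frac{z_i(y)}{y_i}
\]
is holomorphic near this polydisc. It is bounded there by $e^{C_0\nu}$, with
$C_0=C_0(d)$. By Cauchy's estimate, its homogeneous parts $F_j$, which have
real coefficients, satisfy $|F_j(y)|\le e^{C_0\nu}(\|y\|_\infty/4)^j$ for all
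$y$. For $x\in\R^d$, define
\[
 y_i(x)=\frac{\sin(\sigma x_i)}\sigma,\qquad
 \chi(x)=\prod_{i=1}^d\frac{y_i(x)}{x_i},\qquad
 f(x)=\chi(x)\sum_{j\le J}F_j(y(x)).
\]

On $\Omega_2$ we have $\|y(x)\|_\infty\le2$, $|\chi|\le1$ and
$\chi(x)F(y(x))=u(x)$. Hence $|f-u|\le e^{C_0\nu}2^{-J}\le e^{-\nu}$ there,
provided $b_1\ge2(C_0+1)$. The sum in $f$ is a trigonometric polynomial with
frequencies of norm at most $\sigma J$, and $\chi$ has spectrum in
$[-\sigma,\sigma]^d$. So $f$ has spectrum in the ball of radius
$\sigma(J+d)=\rho$. Finally, $\|y(x)\|_\infty\le1/\sigma$ on $\R^d$ and
$\|\chi\|_2^2=(\pi/\sigma)^d$. Since $1/\sigma\lesssim\nu/\rho$ and
$J\lesssim\nu$,
\[
 \|f\|_2^2\le4e^{2C_0\nu}(4\sigma)^{-2J}(\pi/\sigma)^d\le(C_1\nu/\rho)^{C_1\nu},
 \qquad C_1=C_1(d).
\]
Any power of two $b\ge\max\{C_1,1\}$ gives \eqref{eq:goal}.

\emph{Part (ii).} Let $\lambda=\Lambda_K(\nu)$. The map
$k_x\mapsto e^{-i\omega\cdot x}$ embeds $\cH$ isometrically in
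$L^2((2\pi)^{-d}\hK)$, viewed as a real Hilbert space. Let
$J=\lceil4eB\sqrt d\,\nu/\rho_0\rceil$. Let $V$ be the span of the functions
$\mathbf 1\{\|\omega\|_2\le B\nu\}\prod_j(-i\omega_j)^{a_j}$ with
$\sum_ja_j<J$, so that $\dim V\le J^d$.

For $x\in\Omega_2$ and $\|\omega\|_2\le B\nu$, the squared Taylor remainder of
$e^{-i\omega\cdot x}$ is at most
\[
 \Big(\frac{|\omega\cdot x|^J}{J!}\Big)^2
 \le\Big(\frac{\rho_0\|\omega\|_2}{2B\nu}\Big)^{2J}
 \le\Big(\frac{\rho_0\|\omega\|_2}{2B\nu}\Big)^{\nu}.
\]
We bound $(2\pi)^d\,\mathrm{dist}^2(k_x,V)$ by integrating over three regions.
\begin{itemize}[nosep]
\item The region $\|\omega\|_2>B\nu$ contributes at most
$B\nu^dm_K(\nu)\le B\nu^d\lambda$.
\item For $\rho=2^{-i}\nu\ge1$ with $i\ge1$, the shell
$B\rho<\|\omega\|_2\le2B\rho$ contributes at most
$(\rho/\nu)^\nu B\rho^dm_K(\rho)\le B\rho^d\lambda$. These terms sum to at most
$B\nu^d\lambda$.
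\item The rest lies in $\|\omega\|_2\le2B$ and contributes at most
$(\rho_0/\nu)^\nu\int\hK\le\lambda\int\hK/m_K(\rho_0)$.
\end{itemize}
Thus $\mathrm{dist}^2(k_x,V)\lesssim\nu^d\lambda$ on $\Omega_2$. For any $R'$ on
$\Omega_2$, Ky Fan's inequality bounds the sum of the eigenvalues of
$\Sigma_{R'}$ after the first $\dim V$ by $\sup_x\mathrm{dist}^2(k_x,V)$. Hence
$\cN_{R'}(\lambda)\le\dim V+C\nu^d\lesssim\nu^d$. \qed

\subsection{Proof of Proposition~\ref{prop:freq}}\label{app:freq}

Fix a smooth even function $\chi$ with $0\le\chi\le1$ that equals one on the
unit ball and vanishes outside the ball of radius two. Define $u$ by
$\widehat u(\omega)=\chi(\omega/\nu)\widehat\psi(\omega)$, and let
$\beta=\|u\|_2$. Since $|\psi|\le M$ and $\|\psi\|_1\le2$,
\[
 \int u\psi\ge\beta^2\ge\cE(\nu),\qquad\beta^2\le\|\psi\|_2^2\le2M,\qquad
 \|u\|_\infty\lesssim\min\{1,\nu^{d/2}\beta\}.
\]
Let $f$ be given by Theorem~\ref{thm:envelope}(i) at frequency $2\nu$. Because
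$\beta^2\ge Ce^{-\nu}$, we have
$\theta_f\ge\beta^2-2e^{-2\nu}\beta\ge\beta^2/2$. Moreover,
\[
 \|f\|_{L^2(\Omega_2)}^2+\lambda_\nu\|f\|^2\lesssim\beta^2,\qquad
 \sup_{\Omega_2}|f|\lesssim\min\{1,\nu^{d/2}\beta\},\qquad
 \bar\cN(\lambda_\nu)\lesssim\nu^d .
\]
So \eqref{eq:c1} holds when $\beta^2\ge C\log(1/\alpha)\nu^{d/2}/N$.

By \eqref{eq:dom} and Lemma~\ref{lem:trim}(i), the integral in \eqref{eq:c2} is
at most $C\min\{1,\nu^{d/2}\beta\}\nu^d/l$. By the Cauchy--Schwarz inequality,
it is also at most $C\bar t\beta$. Hence \eqref{eq:c2} holds when $\beta^2$
exceeds a large multiple of any one of $\nu^d/l$, $\nu^{3d}/l^2$ and
$\bar t^{\,2}$. Theorem~\ref{thm:power} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}

On $\cF_{s,\Delta}$ we have
\begin{equation}\label{eq:sob}
 \cE(\nu)\ge\Delta-L^2\nu^{-2s}\ge\Delta/2
 \qquad\text{whenever }\Delta\ge2L^2\nu^{-2s}.
\end{equation}
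For $\nu=N^{2/(4s+d)}$, both $\nu^{-2s}$ and $\nu^{d/2}/N$ equal
$N^{-4s/(4s+d)}$, and $e^{-\nu}$ is negligible. It remains to bound the minimum
in Proposition~\ref{prop:freq}.

In cases (i) and (ii)(b), the interior condition holds and
$l\ge C\nu^d\log N$ for large $N$. Lemma~\ref{lem:trim}(ii) then gives
$\bar t\le3/N$. In case (ii)(a),
$\nu^{3d}/l^2\asymp N^{(4d-8s)/(4s+d)}\le N^{-4s/(4s+d)}$, because $s\ge d$.

For the last claim, the choice $\nu=N^{1/(2s+d)}$ makes $\nu^d/N=\nu^{-2s}$,
and the choice $\nu=N^{2/(2s+3d)}$ makes $\nu^{3d}/N^2=\nu^{-2s}$. For $s<d$,
both choices satisfy $\nu^{d/2}/N\le\nu^{-2s}$. \qed

\subsection{Proof of Proposition~\ref{prop:whole}}

Let $\nu=N^{2/(4s+d)}$, and let $K_\lambda$ have spectral density
$\hK/(\hK+\lambda)$. This density is at least $1/2$ on the ball of radius
$\nu$, so $\zeta\ge\cE(\nu)/2$. Apply Lemma~\ref{lem:fixed} with $R=(P+Q)/2$,
which is used only in the analysis. By Assumption~\ref{ass:K},
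\[
 \sigma^2\le M\|K_\lambda\|_2^2
 \lesssim(B\nu)^d+\frac1\lambda\int_{\|\omega\|_2>B\nu}\hK\lesssim\nu^d .
\]
The claim follows from \eqref{eq:sob}. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $\mathbb D=\{z\in\mathbb C^d:\|z\|_\infty\le1\}$, and write $\|\cdot\|_S$
for the supremum norm on a set $S$. We use four facts. In them, $T$ is a
polynomial of total degree at most $j\ge1$.
\begin{enumerate}[label=(F\arabic*)]
\item Every $f\in\cH$ is entire, and
$|f(z)|\le\|f\|e^{\|\mathrm{Im}\,z\|_2^2/h_0^2}$ by the reproducing property.
Cauchy's estimate on $\sqrt J\,\mathbb D$ shows that, for $J\ge4$, its Taylor
polynomial of degree $J$ has error at most $(C/J)^{J/2}\|f\|$ on $\mathbb D$.
\item $\|T\|_{\mathbb D}\le C^j\|T\|_\Omega$, by the Bernstein--Walsh
inequality in each variable. The functions $x^aK(x)/(h_0^{|a|}\sqrt{a!})$,
indexed by multi-indices $a$, form an orthonormal basis of $\cH$ \citep{SHS}.
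Hence $\|TK\|\le(Cj)^{j/2}\|T\|_\Omega$.
\item If $V\subset\R^r$ is a convex body and $S\subset V$ has positive volume,
then $\|T\|_V\le(4r|V|/|S|)^j\|T\|_S$ \citep{BG}.
\item The sets $\{|T|\le t\}$ form a class of VC dimension at most $(2j+1)^d$.
By the VC inequality \citep{DL}, there is $c_1>0$ with the following property.
For $j\le c_1l^{1/d}$, large $l$, and any i.i.d.\ sample of size at least
$l/2$, the empirical and true probabilities of all these sets differ by at most
$1/4$, with probability at least $1-e^{-cl}$.
\end{enumerate}

\subsubsection*{Part (i)}

Take $\nu=c_2\log N$, $\lambda=\lambda_\nu$ and $J=\lceil4b\nu\rceil$. Then
$\lambda\gtrsim(2b\nu)^{-2b\nu}$. Let $(f,c)$ satisfy the constraint in
\eqref{eq:var}, and let $T$ be the Taylor polynomial of $f+c$ of degree $J$. By
(F1), $\|f+c-T\|_\Omega\le l^{-1/2}$ for large $N$. Thus
$\sum_iT(Z_i)^2\le4$, and at least three quarters of the $Z_i$ lie in
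$\{|T|\le4l^{-1/2}\}$.

On the event in (F4), this set has $R$-measure at least $1/2$. Its intersection
with $\Omega$ therefore has volume at least $1/(2M)$. By (F3),
$\|T\|_\Omega\le4l^{-1/2}(2^{d+3}dM)^J\le1/2$ if $c_2$ is small. So, with
probability at least $1-e^{-cl}$, we have $G(x,x)\le1$ on $\Omega$, and the
trimmed and untrimmed tests agree. Also $\bar t\le e^{-cl}$.
Proposition~\ref{prop:freq} and \eqref{eq:sob} prove (i).

\subsubsection*{Part (ii): a reduction}

Let $A(x)=g_\lambda^{1/2}(\hat\Sigma)(k_x-\hat\mu)$. Let $U_1,\dots,U_N$ be the
pooled sample, and encode a division into two equal groups by
$y\in\{\pm1\}^N$ with $\sum_iy_i=0$. The observed division is $y^0$. Since
$n=m$, the statistic $\hat\eta$ is a positive multiple of $W(y)^2$ plus a term
that does not depend on $y$, where
\[
 W(y)=\Big\|\sum_iy_iA(U_i)\Big\| .
\]
The test is therefore the permutation test based on $W$. Below, $y$ and $y'$
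are independent uniform divisions, and all $o(1)$ terms are uniform in
$\lambda$. Put $\lambda_*=\exp(-5\log N\log\log N)$.

\subsubsection*{Part (ii): the case $\lambda\ge\lambda_*$}

\emph{The alternative.} Let $J=\lceil12\log N\rceil$ and $J_1=4J+2$. Divide
$\Omega$ into $J_1^d$ equal cubes with centers $x_i$. For a fixed smooth
$\phi\ne0$ supported in the interior of $\Omega$, consider
\[
 \psi(x)=cJ_1^{-s}\sum_ia_i\,\phi(J_1(x-x_i)),\qquad a_i\in[-1,1].
\]
Orthogonality of $\psi$ to all polynomials of degree at most $2J$ imposes at
most $(2J+1)^d\le J_1^d/2$ linear constraints on $(a_i)$. At an extreme point
of the resulting polytope, at least half of the $a_i$ equal $\pm1$. Then
$\|\psi\|_2^2\asymp c^2J_1^{-2s}$.

The bumps have disjoint supports, so the Sobolev seminorm of $\psi$ of any
integer order $s'$ is $O(J_1^{s'}\|\psi\|_2)$. H\"older's inequality extends
this bound to order $s$. For small $c$, the densities $2^{-d}\pm\psi/2$ on
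$\Omega$ therefore form a pair in $\cF_{s,\Delta}(\Omega)$ with
$\Delta\asymp(\log N)^{-2s}$.

\emph{Finite-dimensional approximation.} Let $\Phi(x)\in\R^r$, with
$r\le(J+1)^d$, list the nonconstant products of Legendre polynomials of total
degree at most $J$, orthonormal for the uniform measure on $\Omega$. Then
$\|\Phi\|_2\le(J+1)^d$ on $\Omega$. Under both $P$ and $Q$, the vector $\Phi$
has mean zero and identity covariance.

By (F1), $k_x=v_0+\mathsf B\Phi(x)+e(x)$ on $\Omega$, for some $v_0\in\cH$ and
a linear map $\mathsf B$, with $\|e(x)\|\le(C/J)^{J/2}$. Evaluating at two
fixed points gives $\|\mathsf B\|_{\rm op}\gtrsim(J+1)^{-d}$. Condition on the
covariance sample, and put $\mathsf A=g_\lambda^{1/2}(\hat\Sigma)\mathsf B$. By
\eqref{eq:reg} and the choice of $J$, for large $N$,
\[
 \frac{\|g_\lambda^{1/2}(\hat\Sigma)e(x)\|}{\|\mathsf A\|_{\rm op}}
 \lesssim(1+2/\lambda_*)^{1/2}(J+1)^d(C/J)^{J/2}=o(N^{-2}).
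\]
Rescale so that $\|\mathsf A\|_{\rm op}=1$, and let
$S_y=N^{-1/2}\sum_iy_i\Phi(U_i)$. Then
$\big|N^{-1/2}W(y)-\|\mathsf AS_y\|\big|\le1/N$ for all $y$.

\emph{The power.} We use the following theorem of \citet{Bentkus}. Let $S$ be a
sum of independent centered vectors $\xi_i\in\R^r$, and let $\mathsf C$ be its
covariance. On every convex set, the law of $S$ differs from $N(0,\mathsf C)$
by at most $Cr^{1/4}\sum_i\E\|\mathsf C^{-1/2}\xi_i\|_2^3$.

Let $F$ be the distribution function of $\|\mathsf Az\|$ for $z\sim N(0,I_r)$.
Fix $\alpha'\in(\alpha,1)$ and choose $x_0$ with $F(x_0)=1-\alpha'$. Since
$\|\mathsf A\|_{\rm op}=1$, we have $x_0\ge c(\alpha')>0$. The theorem shows
that, for each fixed division, $\|\mathsf AS_y\|$ has distribution function
$F+o(1)$ uniformly.

Given $y,y'$, the cross-covariance of $S_y$ and $S_{y'}$ is $\varrho I$, where
$\varrho=N^{-1}\sum_iy_iy_i'$ and $\E\varrho^2=1/(N-1)$. For
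$|\varrho|\le N^{-1/4}$, the corresponding Gaussian law is within
$O(|\varrho|\sqrt r)=o(1)$ of the product law in total variation. The theorem
therefore also gives
\[
 \PP\{\|\mathsf AS_y\|\le x_0,\ \|\mathsf AS_{y'}\|\le x_0\}=(1-\alpha')^2+o(1).
\]
As in \citet{Hoeffding}, it follows that the permutation distribution function
of $\|\mathsf AS_y\|$ at $x_0$ converges in probability to $1-\alpha'$. This
limit is less than $1-\alpha$. So, outside an event of probability $o(1)$,
rejection requires $\|\mathsf AS_{y^0}\|>x_0-2/N$. A change of variables gives
$F(tx_0)\ge t^rF(x_0)$ for $0<t\le1$. Hence $F(x_0-2/N)=1-\alpha'-o(1)$, and
the power is at most $\alpha'+o(1)$. Now let $\alpha'$ decrease to $\alpha$.

\subsubsection*{Part (ii): the case $\lambda<\lambda_*$}

\emph{The alternative.} Fix a small $\epsilon\le1/16$ and a large $a$. In this
part, the constants $C,c,C_3,C_4$ depend on neither $\epsilon$ nor $a$, and $N$
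is large depending on both. Let $\psi_0\ne0$ be a small, smooth, mean-zero
function supported in $\epsilon\Omega$. Let $P'$ and $Q'$ have densities
$(2\epsilon)^{-d}\pm\psi_0$ on $\epsilon\Omega$. Put
\[
 P=(1-a/N)P'+(a/N)\,\mathrm{Unif}(\Omega),\qquad
 Q=(1-a/N)Q'+(a/N)\,\mathrm{Unif}(\Omega).
\]
We call draws from the second component \emph{outliers}. For
$M\ge M_0=2(2\epsilon)^{-d}+1$, this pair belongs to $\cF_{s,\Delta}(\Omega)$
with $\Delta$ bounded away from zero.

Let $j_\lambda$ be the largest integer with
$\lambda j_\lambda^{4j_\lambda}\le1$, and let
$j=\min\{j_\lambda,\lfloor c_1l^{1/d}\rfloor\}$. Then $j\ge\log N$. With
probability $1-o(1)$, the covariance sample contains at most $\log N$ outliers,
and (F4) holds for its other points, which are uniform on $\epsilon\Omega$. We
condition on such a sample. Define
\[
 \mathcal B=\{f\in\cH:\ip f{\hat\Sigma_\lambda f}\le1\},\qquad
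 \Gamma=\sup_{f\in\mathcal B}\|f-\bar f\|_\Omega .
\]
By \eqref{eq:reg},
\begin{equation}\label{eq:dual}
 C_\ell\sup_{f\in\mathcal B}|f(x)-\bar f|\le\|A(x)\|
 \le C_u\sup_{f\in\mathcal B}|f(x)-\bar f| .
\end{equation}

\emph{Step 1: two lower bounds on $\Gamma$.} We claim that
\begin{equation}\label{eq:Gamma}
 \Gamma\ge(C\epsilon)^{-j},\qquad \Gamma\ge\lambda^{-1/2}j^{-C_3j}.
\end{equation}
For the first bound, let $T(x)=x_1^j\prod_i(x_1-Z_{i,1})$, where the product is
over the outliers in the covariance sample. Let $f=TK$. The polynomial $T$ is
monic in $x_1$ and has degree at most $2j$, so
$4^{-j}\le\|T\|_\Omega\le2^j$. At every covariance point,
$|f|\le(2\epsilon)^j$. By (F2),
$\lambda\|f\|^2\le j^{-4j}(Cj)^{2j}\le\epsilon^{2j}$. Hence
$\ip f{\hat\Sigma_\lambda f}\le3(2\epsilon)^{2j}$, while
$\|f-\bar f\|_\Omega\ge c4^{-j}-(2\epsilon)^j$. This proves the first bound. In
particular, $\Gamma\ge1$ for small $\epsilon$.

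If $j=j_\lambda$, the second bound follows from $\Gamma\ge1$ and
$\lambda^{-1}<(j+1)^{4(j+1)}$. Otherwise $j\asymp l^{1/d}$. By counting
dimensions, some polynomial $T$ of degree at most
$d\lceil l^{1/d}\rceil\le Cj$, with $\|T\|_\Omega=1$, vanishes at all the
covariance points. For $f=TK$ we have $\bar f=0$ and
$\ip f{\hat\Sigma_\lambda f}=\lambda\|f\|^2\le\lambda(Cj)^{Cj}$. This gives the
second bound.

\emph{Step 2: the features are nearly polynomial.} Every $f\in\mathcal B$ has
$\|f\|\le\lambda^{-1/2}\le\Gamma j^{C_3j}$. Let $J=C_4j$ for a large integer
$C_4$. By (F1), the Taylor polynomial of $f-\bar f$ of degree $J$ has error at
most $\Gamma j^{-j}$ on $\mathbb D$. By (F2), it follows that
\begin{equation}\label{eq:complex}
 \|f-\bar f\|_{\mathbb D}\le C^j\Gamma\qquad(f\in\mathcal B).
\end{equation}
For a unit vector $v$, the function $\ip v{A(\cdot)}$ equals $f-\bar f$ with
$f=g_\lambda^{1/2}(\hat\Sigma)v\in C_u\mathcal B$. Taylor expansion is linear
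in $v$. So $A$ is within $C_u\Gamma j^{-j}$, on $\Omega$, of an $\cH$-valued
polynomial of degree $J$.

\emph{Step 3: the features are small on $\epsilon\Omega$.} Let
$f\in\mathcal B$, and let $T$ be the Taylor polynomial of $f-\bar f$ of degree
$j$. By \eqref{eq:complex} and Cauchy's estimate, its error on $\epsilon\Omega$
is at most $(C\epsilon)^j\Gamma$. Also $|f(Z_i)-\bar f|\le\sqrt l\le C^j$ for
all $i$. By (F4) and (F3),
\[
 \|T\|_{\epsilon\Omega}\le(8d)^j\big(C^j+(C\epsilon)^j\Gamma\big).
\]
Combining this with \eqref{eq:dual}, the first bound in \eqref{eq:Gamma} and
$N\le e^j$, and enlarging $C$, we obtain
\begin{equation}\label{eq:bulk}
 \vartheta:=N\sup_{x\in\epsilon\Omega}\|A(x)\|\le(C\epsilon)^j\Gamma .
\end{equation}
On the other hand, $C_\ell\Gamma\le\sup_\Omega\|A\|\le C_u\Gamma$. For small
$\epsilon$, there is therefore $x^*\in\Omega$ with
$\|A(x^*)-A(0)\|\ge c\Gamma$.

\emph{Step 4: the outliers decide the test.} Let $B_i=A(U_i)$ if $U_i$ is an
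outlier, and $B_i=0$ otherwise. Put $W_0(y)=\|\sum_iy_iB_i\|$. Then
$|W-W_0|\le\vartheta$ for all divisions. If $q_0$ is the $(1-\alpha)$
permutation quantile of $W_0$, rejection implies $W_0(y^0)>q_0-2\vartheta$.

The $B_i$ are i.i.d., because outliers arise in the same way in both samples.
Given their unordered values, $W_0(y^0)$ thus has the permutation law of $W_0$.
That law gives mass at most $\alpha$ to $(q_0,\infty)$. The square of the mass
it gives to $(q_0-2\vartheta,q_0]$ is at most the conditional probability that
$|W_0(y)-W_0(y')|\le2\vartheta$. By Jensen's inequality, the power is at most
\begin{equation}\label{eq:tie}
 \alpha+\PP\{|W_0(y)-W_0(y')|\le2\vartheta\}^{1/2}.
\end{equation}

\emph{Step 5: near ties are unlikely.} Let $I_\pm=\{i:y_i=\pm y_i'\}$ and
$v_\pm=\sum_{i\in I_\pm}y_iB_i$. Then
$W_0(y)^2-W_0(y')^2=4\ip{v_+}{v_-}$. Since $W_0\le NC_u\Gamma$, the event in
\eqref{eq:tie} implies $|\ip{v_+}{v_-}|\le(C\epsilon)^j\Gamma^2$.

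Both sets $I_\pm$ have at least $N/3$ elements with probability $1-o(1)$. So
each contains an outlier, except with probability $2e^{-a/3}+o(1)$. Select the
first outlier in each set, and condition on everything except their locations
$x,x'$. These locations are independent and uniform on $\Omega$. We have
\[
 \ip{v_+}{v_-}=\Psi(x,x'):=\ip{v\pm A(x)}{v'\pm A(x')}
\]
for fixed signs and fixed vectors $v,v'$ of norm at most $NC_u\Gamma$. The
mixed difference
\[
 \Psi(x^*,x^*)-\Psi(x^*,0)-\Psi(0,x^*)+\Psi(0,0)
\]
equals $\pm\|A(x^*)-A(0)\|^2$. Hence
$\|\Psi\|_{\Omega\times\Omega}\ge c\Gamma^2$.

By Step~2, $\Psi$ is within $CN\Gamma^2j^{-j}\le\epsilon^j\Gamma^2$ of a
polynomial of degree $2J$. Applying (F3) to this polynomial on
$\Omega\times\Omega$ gives
\[
 \PP\{|\Psi(x,x')|\le(C\epsilon)^j\Gamma^2\}\le C\epsilon^{j/(2J)}
 =C\epsilon^{1/(2C_4)} .
\]
By \eqref{eq:tie}, the power is at most
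$\alpha+(2e^{-a/3}+C\epsilon^{1/(2C_4)})^{1/2}+o(1)$. Choose $a$ large and
$\epsilon$ small so that the square root is at most $\xi$. Together with the
previous case, this proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

Choose $\nu$ at which the ratio in \eqref{eq:oracle} is at least half its
supremum. Rounding up, we may assume that $\nu$ is a power of two, at the cost
of constants. Since $\cE\le2M$, we have $\nu^d\lesssim N^2$. This also proves
the last sentence of the theorem.

Define $u$ and $\beta$ as in Appendix~\ref{app:freq}, so that
$\beta^2\gtrsim C\nu^{d/2}\log\log N/N$. Let $\nu_j=2^{j+1}\nu$, and let $j_1$
be the first $j\ge0$ with $\nu_j\ge\log N$. For $0\le j\le j_1$, let $f_j$ be
the approximant of $u$ from Theorem~\ref{thm:envelope}(i) at frequency $\nu_j$.
Then $\theta_{f_{j_1}}\ge\beta^2-2\beta/N\ge\beta^2/2$. Put $v_0=f_0$ and
$v_j=f_j-f_{j-1}$ for $j\ge1$. These functions sum to $f_{j_1}$, so for some
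$j\le j_1$,
\[
 \theta_{v_j}\ge2^{-j-2}\beta^2 .
\]
Let $\varepsilon_j=2^{-(d+4)j}$ and $\lambda=\varepsilon_j\Lambda_K(b\nu_j)$.
For large $N$, this $\lambda$ belongs to $\mathcal L$.

For $j\ge1$ we have $\sup_{\Omega_2}|v_j|\le2e^{-2^j}\beta$. Since $\Lambda_K$
is non-increasing, it follows that, for every $j\ge0$,
\[
 \|v_j\|_{L^2(\Omega_2)}^2+\lambda\|v_j\|^2\lesssim\varepsilon_j\beta^2,\qquad
 \bar\cN(\lambda)\le\varepsilon_j^{-1}\bar\cN(\Lambda_K(b\nu_j))
 \lesssim\nu_j^d/\varepsilon_j .
\]
At level $\alpha/|\mathcal L|$, the right side of \eqref{eq:c1} for $f=v_j$ is
thus at most a constant times
\[
 \frac{\log\log N}N\,\nu_j^{d/2}\varepsilon_j^{1/2}\beta^2
 \asymp4^{-j}\,\frac{\nu^{d/2}\log\log N}N\,\beta^2 .
\]
Hence \eqref{eq:c1} holds when the constant in \eqref{eq:oracle} is large.

If $j=0$, then $\bar\cN(\lambda)\lesssim\nu^d\lesssim cl/\log N$. If $j\ge1$,
then $\nu_j\le2\log N$, and $\bar\cN(\lambda)$ is at most a power of $\log N$.
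In both cases, for small $c$, Lemma~\ref{lem:trim}(ii) gives $t_\lambda\le3/N$
on the support of $\psi$. The integral in \eqref{eq:c2} is then
$O(2^{-j}\beta/N)=o(\theta_{v_j})$. Theorem~\ref{thm:power} shows that the test
at this $\lambda$, and hence the aggregated test, has power at least
$1-\delta$. \qed

\end{document}
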